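\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
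\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Enhanced binding of many particles]{Increased and enhanced binding of many particles in the non- and semi-relativistic Pauli--Fierz models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove increase of the total binding energy and enhanced binding for any number of charges minimally coupled to the quantized radiation field. The kinetic energy may be non- or semi-relativistic, and masses, charges, ultra-violet cutoffs and statistics are arbitrary. In the non-relativistic model the gain is bounded below, at every coupling, by a variational form of Bethe's second order formula with a screened form factor. For one particle the Zeeman term may be included, as K\"onenberg and Matte showed. We prove that for two electrons it may not: with that term the field can lower the binding energy.
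\end{abstract}
\maketitle

\section{Introduction}

A charge coupled to the radiation field drags a cloud of photons along. The cloud adds to its inertia and so helps a potential well to hold it. In an atom or a molecule this argument is incomplete, because the clouds overlap. The field then also mediates velocity dependent forces, which can cancel the added inertia. The relative motion of two nearby electrons, for instance, carries no dipole moment. We show that the field nevertheless favors binding, provided that it couples only to the orbital motion.

Consider the $N$-particle operators
\[
h(V)=\sum_{j=1}^NT_j(p_j)+V,\qquad
\mathbb H(V)=\sum_{j=1}^NT_j(p_j+A_j(x_j))+V+\Hf ,
\]
with lowest energies $e(V)$ and $\EE(V)$. Here $T_j$ is a non-relativistic (NR) or semi-relativistic (SR) kinetic energy, $A_j$ is the quantized vector potential including the charge and the cutoff, and $\Hf$ is the field energy. Let $\Sigma$ be the sum of the $N$ one-particle self-energies. Then $\Sigma-\EE(V)$ is the energy needed to take the system completely apart. The \emph{binding energy is increased} if
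\begin{equation}\label{inc}
\Sigma-\EE(V)>-e(V).
\end{equation}
Next, let $V_\mu=V_+-\mu V_-$ and suppose that $1$ is a coupling constant threshold, that is, $e(V_1)=0$ and $e(V_\mu)<0$ for $\mu>1$. \emph{Binding is enhanced} if $\EE(V_\mu)<\Sigma$ for some $\mu<1$.

For $N=1$, Griesemer, Lieb and Loss \cite{GLL} proved the non-strict form of \eqref{inc}. Enhanced binding was found by Hiroshima and Spohn \cite{HiSp} in the dipole approximation, and in \cite{CVV,HVV} at small coupling. K\"onenberg and Matte \cite[Theorem~2.5]{KM} then established both effects for one electron with spin, in both models and for all charges and cutoffs. More recent one-particle results concern strong coupling to a scalar field \cite{BSS} and the effective mass \cite{Fu}.

For $N\ge2$, comparisons with the field-free problem at arbitrary coupling recover the binding energy of a \emph{single} particle; see \cite[Theorem~3.1]{GLL} and, for SR particles without spin or Fermi statistics, \cite{Sa}. The binding conditions for atoms are verified in \cite{BCV,LL2}, and \cite{LL1} bounds the total binding energy from above. Enhanced binding of several particles is known for linear coupling to a scalar field in a scaling regime; see \cite{HSSS}. To our knowledge not even the non-strict form of \eqref{inc} was known at arbitrary coupling for $N\ge2$.

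Our first purpose is to prove both effects for every $N$, with any statistics and with no restriction on charges or cutoffs. Both follow from one inequality, Theorem~\ref{main}, whose coefficients depend neither on $N$ nor on $V$. The one-particle proofs multiply a Schr\"odinger wave function by a photon cloud, and the obstacle for $N\ge2$ is that $N$ overlapping clouds must be placed in one Fock space. We first give each particle a field of its own and run a Markov chain whose invariant density is the square of the product state. Given the particle paths these fields are independent, and by rotation invariance each has mean zero at a fixed time. Hence their conditional means can be added without any cross term in the Euclidean action.

Our second purpose is to decide whether the Zeeman term, which is present in \cite{KM}, can be kept. For $N=1$ it can, and we remove a restriction on $V_+$ made there. For $N=2$ inequality \eqref{inc} becomes false in both models, and in the NR model even for a helium-like ion.

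Section~\ref{s2} contains the models and the results. Section~\ref{s3} shows how to superpose the clouds. Sections~\ref{s4} and~\ref{s5} treat the NR and the SR case. The appendix deals with weak coupling and with the Zeeman term.

\section{Models and main results}\label{s2}

\subsection{Definition of the models}

\subsubsection{The photon field}
Let $\cF$ be the bosonic Fock space over $\mathfrak h=\{g\in L^2(\R^3,\C^3):k\cdot g(k)=0\}$, with vacuum $\Omega$. Put $\omega(k)=|k|$, $\Hf=d\Gamma(\omega)$, $\Pf=d\Gamma(k)$ and $\vp(g)=2^{-1/2}(a^\dagger(g)+a(g))$. The real subspace $\{g\in\mathfrak h:g(-k)=\overline{g(k)}\}$ is denoted by $\fr$. A \emph{shell} is a set $\{1/R\le|k|\le R\}$.

Particle $j$ has a real form factor $\vr_j$, which includes its charge. We always assume
\[
0<\int_0^\infty(t+t^4)\,\vr_j(t)^2\,dt<\infty .
\]
The standard example is any non-zero multiple of
\begin{equation}\label{sharp}
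\vr(t)=(2\pi)^{-3/2}\,t^{-1/2}\,1_{t<\Lambda}.
\end{equation}
With the unit vectors $e_\nu$, $\nu=1,2,3$, define elements of $\fr$ by
\[
G_{j,\nu}(k)=\vr_j(|k|)\,(e_\nu-k_\nu k/|k|^2),\qquad G_{j,\nu}^x=e^{-ik\cdot x}G_{j,\nu}.
\]
Set $A_{j,\nu}(x)=\vp(G^x_{j,\nu})$ and $\|G_j\|^2=\sum_\nu\|G_{j,\nu}\|^2$.

\subsubsection{Total Hamiltonians}
Write $X=(x_1,\dots,x_N)$, $p_j=-i\nabla_{x_j}$ and $\pi_j=p_j+A_j(x_j)$. For $\sharp=\nr$ let $T_j(p)=p^2/2m_j$ with $m_j>0$. For $\sharp=\sr$ let $T_j(p)=(p^2+m_j^2)^{1/2}-m_j$ with $m_j\ge0$. Let $\tau_j=T_j(\pi_j)$, defined by the spectral calculus of $\pi_j^2$. As quadratic forms,
\[
h_\sharp(V)=\sum_jT_j(p_j)+V,\qquad\mathbb H_\sharp(V)=\sum_j\tau_j+V+\Hf .
\]
To describe the statistics, fix a group $\mathfrak S$ of permutations which only exchange particles with equal $(m_j,\vr_j)$, and a unitary representation $U$ of $\mathfrak S$ on some $\C^s$. A function $\Psi$ with values in $\C^s$ or $\C^s\otimes\cF$ is \emph{admissible} if $\Psi(\sigma X)=U(\sigma)\Psi(X)$ for $\sigma\in\mathfrak S$. This covers distinguishable particles, bosons, fermions with any number of spin states, and mixtures of these.

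Let $V\in L^1_{\rm loc}(\R^{3N},\R)$ be invariant under $\mathfrak S$. We denote by $e_\sharp(V)$ the infimum of $h_\sharp(V)$ over normalized admissible $\Psi\in C_0^\infty$. We denote by $\EE_\sharp(V)$ the infimum of $\mathbb H_\sharp(V)$ over those normalized admissible vectors in the form domain of $\mathbb H_\sharp(0)$ which are bounded and compactly supported in $X$. If the negative part of $V$ has relative form bound less than one, these are the bottoms of the spectra of the form sums. Finally, $\Sigma_j$ is the bottom of the spectrum of $\tau_j+\Hf$ in $L^2(\R^3,\cF)$, and $\Sigma=\sum_j\Sigma_j$.

\subsubsection{Positivity and fiber Hamiltonians}
The following facts are standard; see \cite{H1,H2} and \cite[Chapter~7]{LHB}. We realize $\cF$ as an $L^2$-space in which the electric fields $q(g)=\vp(-ig)$, $g\in\fr$, are multiplication operators. Then $\Omega>0$, and $e^{i\vp(K)}$ implements the shift $q\mapsto q+K$ for $K\in\fr$. The operators $e^{i\vp(K)}$, $e^{-iy\cdot\Pf}$ and $e^{-s\Hf}$ preserve positivity.

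Let $B$ be Brownian motion in $\R^3$, and let $X+y^j$ arise from $X$ by adding $y$ to $x_j$. The Feynman--Kac--It\^o formula reads
\begin{equation}\label{FK}
\begin{split}
(e^{-s\pi_j^2/2}u)(X)&=\Ex\big[e^{i\vp(K_s^{x_j})}u(X+B_s^j)\big],\\
K_s^x&=\sum_\nu\int_0^sG_{j,\nu}^{x+B_r}\,dB_{\nu,r}\in\fr .
\end{split}
\end{equation}
It gives $e^{-\ve\tau_j}$ when $s$ is replaced by an independent random time $\varsigma$ with $\Ex e^{-\varsigma p^2/2}=e^{-\ve T_j(p)}$.

For a single particle we drop the index $j$ and put $v=\vp(G)-\Pf$. The fiber of $\tau+\Hf$ at total momentum $p$ is $H(p)=T(p+v)+\Hf$, and
\begin{equation}\label{FKf}
e^{-s(p+v)^2/2}=\Ex\big[e^{ip\cdot B_s}e^{i\vp(K_s^0)}e^{-iB_s\cdot\Pf}\big].
\end{equation}
Thus $e^{-tH(0)}$ preserves positivity and dominates $e^{-tH(p)}$, and $H(p)\ge\inf\sigma(H(0))=\Sigma$. In the NR case $H(p)$ has the domain of $\Pf^2+\Hf$.

\subsection{Main results}

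A \emph{test field} is a $C^1$ map $f:\R^{3N}\to\fr$, bounded together with its derivative, whose values are supported in one common shell. Given bounded real radial functions $z_j(k)$ and numbers $c_j$, we set
\begin{align}
\cB_\nr(\Psi)&=\sup_f\frac12\int|\Psi|^2\Big\{\sum_{j,\nu}\frac{\sps{z_jG_{j,\nu}^{x_j}}{\partial_{j,\nu}f}-\frac12\|\partial_{j,\nu}f\|^2}{m_j}-\|\omega^{1/2}f\|^2\Big\}dX,\label{Bnr}\\
\cB_\sr(\Psi)&=\sum_jc_j\sps{|\Psi|}{S(p_j)|\Psi|},\qquad S(p)=\frac{p^2}{1+p^2}.\label{Bsr}
\end{align}
The supremum is taken over all test fields.

\begin{theorem}[\textbf{Comparison inequality}]\label{main}
There are functions $z_j$ (in the NR case) and numbers $c_j$ (in the SR case), depending only on $(m_j,\vr_j)$ and satisfying
\begin{equation}\label{z}
\frac{3|k|}{3|k|+4\Sigma_j}\le z_j(k)\le1,\qquad c_j>0,
\end{equation}
such that, for every $N$, every $V$ as above and every normalized admissible $\Psi\in C_0^\infty$,
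\begin{equation}\label{mainineq}
\EE_\sharp(V)-\Sigma\le\sps{\Psi}{h_\sharp(V)\Psi}-\cB_\sharp(\Psi).
\end{equation}
The functional $\cB_\sharp$ is lower semi-continuous on $L^2$ and strictly positive on $L^2\setminus\{0\}$.
\end{theorem}

In the NR case, testing $H(0)$ with $\Omega$ gives $\Sigma_j\le\|G_j\|^2/4m_j$. For identical particles the bound can therefore be made explicit. Multiplying $f$ by $z_0/z_1$ shows that every $z_j$ may be replaced by $z_0=3m_1|k|/(3m_1|k|+\|G_1\|^2)$.

From now on $y$ runs through the variables $x_j$ and $x_j-x_i$, $i<j$, and
\[
V_\mu=V_+-\mu V_-,\qquad V_-=\sum_yw_y(y),
\]
with $0\le V_+\in L^1_{\rm loc}(\R^{3N})$ and $0\le w_y\in L^1_{\rm loc}(\R^3)$.

\begin{theorem}[\textbf{Increased and enhanced binding}]\label{bind}
Let $N\ge1$ and $\sharp\in\{\nr,\sr\}$.

\noindent(a) Let $e_\sharp(V)>-\infty$. Then $\Sigma-\EE_\sharp(V)>-e_\sharp(V)$ in each of the following cases.
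\begin{enumerate}
\item[(i)] $h_\sharp(V)$ has a ground state, in the sense that some minimizing sequence converges in $L^2$.
\item[(ii)] $V=V_+-V_-$, every $w_y$ tends to zero at infinity, and $e_\sharp(V)<0$. If $\sharp=\nr$, the relative form bound of $V_-$ with respect to $h_\nr(0)$ on $L^2(\R^{3N})$ is less than one.
\end{enumerate}

\noindent(b) Let $w_y\in L^{3/2}$ if $\sharp=\nr$, and $w_y\in L^{3/2}\cap L^3$ if $\sharp=\sr$. Then there is $\delta>0$, independent of $V_+$ and of the statistics, such that for $0\le\mu\le1$
\begin{equation}\label{amp}
e_\sharp(V_{\mu+\delta})<0\quad\Longrightarrow\quad\EE_\sharp(V_\mu)-\Sigma\le e_\sharp(V_{\mu+\delta}).
\end{equation}
In particular, if $1$ is a coupling constant threshold, then $\EE_\sharp(V_\mu)<\Sigma$ for all $\mu>1-\delta$.
\end{theorem}

Both theorems are proved in Section~\ref{s4} for $\sharp=\nr$ and in Section~\ref{s5} for $\sharp=\sr$. Case (ii) includes all atoms, ions and molecules with Coulomb forces and fixed or moving nuclei, as long as $h_\sharp(V)$ is bounded below.

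When the ground state has no nodes, the supremum in \eqref{Bnr} can be evaluated. The result is Bethe's second order level shift \cite{Be}, with retardation as in \cite{HS} and with $\vr_j$ replaced by $z_j\vr_j$. This applies, for example, to the singlet ground state of helium.

\begin{corollary}[\textbf{Bethe's formula as a bound}]\label{bethe}
Let $\sharp=\nr$ and let $V$ be infinitesimally form bounded. Suppose that $e_\nr(V)$ is a simple isolated eigenvalue, whose eigenfunction is a constant unit spinor times a normalized, locally Lipschitz function $\psi>0$. Put $\mathcal J=\sum_{j,\nu}m_j^{-1}z_jG_{j,\nu}^{x_j}\partial_{j,\nu}\psi\in L^2(\R^{3N},\fr)$. Then
\[
\Sigma-\EE_\nr(V)+e_\nr(V)\ge\tfrac12\big\|(h_\nr(V)-e_\nr(V)+\omega)^{-1/2}\mathcal J\big\|^2 .
\]
If each $\vr_j$ is replaced by $\ee\vr_j$, the ratio of the two sides tends to $1$ as $\ee\to0$.
\end{corollary}

Finally we give the particles spin $\frac12$ and replace $\pi_j$ by $\sigma_j\cdot\pi_j$, as in \cite{KM}. This adds the Zeeman term. We write $\EE^\sigma_\sharp$ and $\Sigma^\sigma$ for the resulting energies.

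\begin{theorem}[\textbf{The Zeeman term}]\label{zee}
(a) Let $N=1$, $m_1=1$ and $\int t^{15}\vr_1^2\,dt<\infty$. Then Theorem~\ref{bind}(b) holds for $\EE_\sharp^\sigma$ and $\Sigma^\sigma$.

\noindent(b) Consider two identical fermions with mass $m$ and form factor $\ee\vr$, where $\vr$ is arbitrary, and let $\sharp\in\{\nr,\sr\}$. There is a bounded potential $V^0$ such that, for all small $|\ee|>0$ and all $m\ge m_0(\ee)$, the potential $V=V^0/m$ satisfies
\begin{equation}\label{dec}
\Sigma^\sigma-\EE^\sigma_\sharp(V)<-e_\sharp(V).
\end{equation}

\noindent(c) Consider two NR electrons with mass $1$ and form factor $\ee\vr$, where $\vr$ is given by \eqref{sharp}. If $(32\zeta^2)^{1/3}\le\Lambda\le\zeta/3$ and $|\ee|>0$ is small enough, then \eqref{dec} holds for
\[
V=-\frac{\zeta}{|x_1|}-\frac{\zeta}{|x_2|}+\frac{\ee^2}{4\pi|x_1-x_2|}.
\]
\end{theorem}

Corollary~\ref{bethe} and Theorem~\ref{zee} are proved in the appendix. Part (a) is a short deduction from estimates in \cite{KM}, where $\delta$ depends on $V_+$ and the NR case requires $V_+\in L^{3/2}+L^\infty$. The parameters in (c) are far from their physical values. We do not decide \eqref{inc} with the Zeeman term for real atoms, and we do not compare ionization energies.

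\section{Main technical estimates}\label{s3}

We call $\phi\in\cF$ a \emph{cloud} if it is normalized, non-negative, invariant under $\mathrm O(3)$, and in the form domain of $\Hf$. The rotational average of a transverse vector field is both radial and transverse, hence zero. Every cloud therefore satisfies
\begin{equation}\label{mean}
\sps{\phi}{a(g)\phi}=0\qquad\text{whenever } g,\ \omega^{-1/2}g\in\mathfrak h .
\end{equation}

\begin{proposition}\label{super}
Let $\Psi\in C_0^\infty$ be normalized and admissible, and $\psi=|\Psi|$. Let $f$ be a test field and $\phi_1,\dots,\phi_N$ clouds. Put
\[
\Phi_j(X)=\psi(X)\,e^{-i\vp(f(X))}e^{-ix_j\cdot\Pf}\phi_j ,
\]
\[
b_*=\sum_j\big(\sps{\Phi_j}{\tau_j\Phi_j}+\sps{\phi_j}{\Hf\phi_j}\big)+\frac12\int\psi^2\|\omega^{1/2}f\|^2 .
\]
Then $\EE_\sharp(V)\le\sps{\Psi}{h_\sharp(V)\Psi}+b_*-\sps{\psi}{h_\sharp(0)\psi}$.
\end{proposition}

Note that $b_*$ contains no interaction between different clouds. The heart of the proof is a statement about finitely many modes. It uses Jensen's inequality on path space, in the manner of Feynman \cite{Fe} and Donsker and Varadhan \cite{DV}.

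Let $H_0=\frac12\sum_{a=1}^n\omega_a(-\partial_a^2+q_a^2-1)$ in $L^2(\R^n)$, with $\omega_a>0$. In the next lemma $\Omega$ is its ground state and $\omega=\operatorname{diag}(\omega_a)$. Let $\sP_1,\dots,\sP_N$ be self-adjoint contractions of $L^2(\R^{3N}\times\R^n)$ of the form
\[
(\sP_ju)(X,q)=\int\mathsf n_j(X;dy,dK)\,u(X+y^j,q+K),
\]
with sub-probability kernels $\mathsf n_j$. For $\ve>0$ put
\[
\cE_\ve(u)=\ve^{-1}\sum_j\sps{u}{(1-\sP_j)u}+\sps{u}{H_0u}.
\]

\begin{lemma}\label{chain}
Let $\psi\ge0$ be normalized, bounded and compactly supported, and let $f:\R^{3N}\to\R^n$ be bounded and measurable. Let $\phi_j(x,q)\ge0$ be measurable, and suppose that for every $x\in\R^3$
\[
\int\phi_j^2\,dq=1,\qquad\int q\,\phi_j^2\,dq=0,\qquad\sps{\phi_j(x,\cdot)}{H_0\phi_j(x,\cdot)}\le F_j .
\]
Put $\Phi_j(X,q)=\psi(X)\phi_j(x_j,q-f(X))$ and
\[
b=\sum_j\big(\ve^{-1}\sps{\Phi_j}{(1-\sP_j)\Phi_j}+F_j\big)+\frac12\int\psi^2\,f\cdot\omega f .
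\]
Then, for every real $W\in L^\infty(\R^{3N})$,
\[
E_W:=\inf_{\|u\|=1}\big(\cE_\ve(u)+\sps{u}{Wu}\big)\le b+\int W\psi^2 .
\]
\end{lemma}

\begin{proof}
Fix $M>1$, and then $t>0$ so small that $\theta=Nt/\ve<1/(2M)$. We construct a Markov chain on $\R^{3N}\times(\R^n)^N$ with invariant density $\psi(X)^2\prod_j\phi_j(x_j,q_j)^2$. It alternates two kinds of moves.

\emph{Step 1: field moves.} The translates of functions $(c+\chi)\Omega$, with $c>0$ and $0\le\chi\in C_0^\infty$, contain a countable family of normalized centered functions which is dense, in the form norm of $H_0$, among all non-negative normalized centered functions. Approximating uniformly in $x$, at an arbitrarily small cost in $b$, we may assume that each $\phi=\phi_j(x,\cdot)$ belongs to this family.

The diffusion $dq=\omega\nabla\log\phi\,ds+\omega^{1/2}dB$ then has a Lipschitz drift and the invariant density $\phi^2$. Let $p_\phi$ be its transition density at time $t$. By Girsanov's formula, the stationary process on $[0,t]$ has entropy $t\sps{\phi}{H_0\phi}$ relative to the Ornstein--Uhlenbeck process with the same initial law. The latter has the transition density $e^{-tH_0}(q,q')\Omega(q')/\Omega(q)$. Passing to the end points can only decrease the entropy, and the quotient of the $\Omega$'s drops out by stationarity. Hence
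\begin{equation}\label{ent1}
\iint\phi(q)^2p_\phi(q,q')\log\frac{p_\phi(q,q')}{e^{-tH_0}(q,q')}\,dq\,dq'\le tF_j .
\end{equation}
In a field move $X$ is fixed, and the $q_j$ move independently according to $p_{\phi_j(x_j,\cdot)}$.

\emph{Step 2: particle moves.} Choose $j$ uniformly at random. Put $\xi=(X,q_j)$ and $\Theta_j(\xi)=\psi(X)\phi_j(x_j,q_j)$. Given $(y,K)$, put
\[
X'=X+y^j,\qquad\xi'=\big(X',\,q_j+K+f(X)-f(X')\big).
\]
Since $\sP_j$ is self-adjoint, the distribution of $(\xi,\xi')$ under $d\xi\,\mathsf n_j(X;dy,dK)$ is symmetric. Let $r=\Theta_j(\xi')/\Theta_j(\xi)$ if this quotient lies in $[1/M,M]$, and $r=0$ otherwise. Let $R_j(\xi)=\int r\,d\mathsf n_j\le M$. The chain jumps to $\xi'$ with probability $\theta r\,d\mathsf n_j$ and rests with probability $1-\theta R_j$. The other fields do not change. This move preserves the invariant density, because $\Theta_j^2r$ is symmetric in $(\xi,\xi')$.

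Relative to the weights $\theta\,d\mathsf n_j$ for a jump and $1-\theta$ for a rest, the move has the density $\kappa=r$ or $\kappa=(1-\theta R_j)/(1-\theta)$, respectively. The function $\Theta_j^2r\log r$ is antisymmetric and integrates to zero. Therefore, in the stationary state,
\begin{equation}\label{ent2}
\Ex\log\kappa=\frac t\ve\sum_j\Big(1-\int\Theta_j^2R_j\,d\xi\Big)+O_M(t^2).
\end{equation}
As $M\to\infty$, the integral increases to $\sps{\Phi_j}{\sP_j\Phi_j}$.

\emph{Step 3: the partition function.} Put $\sP=N^{-1}\sum_j(1-\theta+\theta\sP_j)$ and
\[
Z=\big\langle\psi\Omega,(e^{-t(H_0+W)}\sP)^L\psi\Omega\big\rangle .
\]
With $Y=H_0+W-E_W$ we have $0\le\sP\le1+tY\le e^{tY}$. Hence $Z\le Ce^{-tLE_W}$, with $C$ independent of $L$.

We expand $Z$. A \emph{history} $\gamma$ records $X_0$ and, for each of $L$ particle moves, the index $j_l$, the alternative jump or rest, and $(y_l,K_l)$, which is zero for a rest. It determines positions $X_0,\dots,X_L$. Let $\lambda(d\gamma)$ be $dX_0$ times the product of the weights $N^{-1}\theta\,d\mathsf n_{j_l}$ or $N^{-1}(1-\theta)$. Let $\cL(K)$ be the affine space of field paths
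\[
\bq=(q^0,\tilde q^0,\dots,q^{L-1},\tilde q^{L-1},q^L),\qquad q^l=\tilde q^{l-1}+K_l ,
\]
with the measure $d\bq=dq^0d\tilde q^0\cdots d\tilde q^{L-1}$. By Mehler's formula,
\[
\Omega(q^0)\,\Omega(q^L)\prod_{l<L}e^{-tH_0}(q^l,\tilde q^l)=c_L\,e^{-\cA(\bq)},
\]
\[
\cA(\bq)=\tfrac12|q^0|^2+\tfrac12|q^L|^2+\sum_{l<L}\mathfrak m(q^l,\tilde q^l),
\]
where $\mathfrak m$ is a positive quadratic form with $\mathfrak m(q,q)=q\cdot\tanh(t\omega/2)q$. We have $\int_{\cL(0)}c_Le^{-\cA}=1$. So every $\mathbf a\in\cL(K)$ satisfies
\begin{equation}\label{gauss}
\int_{\cL(K)}c_Le^{-\cA(\bq-\mathbf a)}d\bq=1,\qquad\int_{\cL(K)}c_Le^{-\cA(\bq)}d\bq\ge e^{-\cA(\mathbf a)},
\end{equation}
the second relation by Jensen's inequality. Moreover,
\[
Z=\int\lambda(d\gamma)\,\psi(X_0)\psi(X_L)\,e^{-t\sum_{l<L}W(X_l)}\int_{\cL(K)}c_Le^{-\cA(\bq)}d\bq .
\]

\emph{Step 4: orthogonality.} Run the stationary chain for $L$ periods, each consisting of a field move followed by a particle move. The path $\bq_j$ of the $j$-th field lies in $\cL(K^{(j)})$, where
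\[
K_l^{(j)}=1_{j_l=j}\,\big(K_l+f(X_{l-1})-f(X_l)\big).
\]
The joint law of history and fields is
\[
\psi(X_0)^2\lambda(d\gamma)\prod_jD_j(\gamma,\bq_j)\,d\bq_j .
\]
Here $D_j$ is the product of the initial density $\phi_j^2$, the transition densities of the $j$-th field, and the factors $\kappa$ of the moves with $j_l=j$. It involves no other field. Consequently \emph{the $\bq_j$ are independent given $\gamma$}.

Put $\bar\bq_j=\Ex[\bq_j|\gamma]$, and let $\mathbf f$ be the path with $q^l=\tilde q^l=f(X_l)$. Then $\mathbf a=\mathbf f+\sum_j\bar\bq_j$ lies in $\cL(K)$. For the bilinear form of $\cA$ and $i\ne j$ we obtain
\[
\Ex\cA(\bar\bq_i,\bar\bq_j)=\Ex\cA(\bq_i,\bq_j)=0,\qquad\Ex\cA(\mathbf f,\bar\bq_j)=\Ex\cA(\mathbf f,\bq_j)=0 .
\]
In each case the first equality follows by conditioning on $\gamma$. The second follows by conditioning on $X_l$ alone: each term of $\cA$ involves a single index $l$, and given $X_l$ the pairs $(q_j^l,\tilde q_j^l)$, $j=1,\dots,N$, are independent and centered. It follows that
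\begin{equation}\label{pyth}
\Ex\Big[\cA(\mathbf a)+\sum_j\cA(\bq_j-\bar\bq_j)\Big]=\Ex\Big[\cA(\mathbf f)+\sum_j\cA(\bq_j)\Big].
\end{equation}

\emph{Step 5: conclusion.} By \eqref{gauss},
\[
Z\ge\Ex\Big[\frac{\psi(X_L)}{\psi(X_0)}\,e^{-t\sum_{l<L}W(X_l)}\,e^{-\cA(\mathbf a)}\prod_j\frac{c_Le^{-\cA(\bq_j-\bar\bq_j)}}{D_j(\gamma,\bq_j)}\Big].
\]
Since $\psi^2\log\psi$ is integrable, Jensen's inequality, stationarity and \eqref{pyth} give
\[
-\log Z\le tL\int W\psi^2+\Ex\cA(\mathbf f)+\sum_j\Ex\log\frac{D_j}{c_Le^{-\cA(\bq_j)}}.
\]
Here $\Ex\cA(\mathbf f)\le\frac{tL}2\int\psi^2f\cdot\omega f+O(1)$. The last sum consists of $L$ contributions \eqref{ent1} for each $j$, of $L$ contributions \eqref{ent2}, and of the boundary terms $\Ex\log(\phi_j^2/\Omega^2)$. The latter do not depend on $L$ and are finite by the logarithmic Sobolev inequality. Divide by $tL$, and let $L\to\infty$, then $t\to0$, then $M\to\infty$.
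\end{proof}

\begin{proof}[Proof of Proposition~\ref{super}]
We may assume $b_*<\infty$. Fix $\eta\in(0,1)$.

\emph{Step 1: reduction to finitely many modes.} Let $\tilde\omega$ be the smallest integer power of $1+\eta$ which is $\ge\omega$. Choose an orthonormal basis of $\fr$ consisting of eigenvectors of $\tilde\omega$, and let $\Pi$ project onto the first $n$ of them. Then $\cF=L^2(\R^n)\otimes\cF^\perp$, and $d\Gamma(\tilde\omega)$ acts on the first factor as an oscillator $H_0$. We identify a function $u(X,q)$ with $u\otimes\Omega^\perp$, so that $\sps{u}{\Hf u}\le\sps{u}{H_0u}$.

Let $\sP_j$ be the compression of $e^{-\ve\tau_j}$ to such vectors. Write $K=K_\varsigma^{x_j}$ and $X'=X+B_\varsigma^j$. By \eqref{FK}, $\sP_j$ has the form required above: $\mathsf n_j$ is the law of $(B_\varsigma,\Pi K)$, weighted with $e^{-\|\Pi^\perp K\|^2/4}$.

We apply Lemma~\ref{chain} to $\psi$, $\Pi f$ and
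\[
\tilde\phi_j(x,q)=\|(e^{-ix\cdot\Pf}\phi_j)(q)\|_{\cF^\perp}.
\]
These functions are normalized, and they are centered by \eqref{mean}. Taking the norm does not increase the gradient, so $F_j=(1+\eta)\sps{\phi_j}{\Hf\phi_j}$ is allowed. Let $\tilde\Phi_j$ be the corresponding functions in the lemma. We have
\begin{align*}
\sps{\Phi_j}{e^{-\ve\tau_j}\Phi_j}&=\int\Ex\big[\psi(X)\psi(X')\,\beta\big]dX,\\
\sps{\tilde\Phi_j}{\sP_j\tilde\Phi_j}&=\int\Ex\big[\psi(X)\psi(X')\,e^{-\|\Pi^\perp K\|^2/4}\tilde\beta\big]dX,
\end{align*}
where $\beta$ and $\tilde\beta$ are scalar products of unit vectors in $\cF$ and $L^2(\R^n)$. The Cauchy--Schwarz inequality in $\cF^\perp$ gives $\beta\le\tilde\beta\le1$. Hence
\[
\ve^{-1}\sps{\tilde\Phi_j}{(1-\sP_j)\tilde\Phi_j}\le\sps{\Phi_j}{\tau_j\Phi_j}+\frac{\|\psi\|_1\|\psi\|_\infty}{\ve}\sup_{X\in\supp\psi}\Ex\big[1\wedge\|\Pi^\perp K\|^2\big].
\]
Given $s_0>0$, Dini's theorem provides $n$ such that $\sum_\nu\Ex\|\Pi^\perp G_{j,\nu}^{x_j+B_r}\|^2\le1/s_0$ for $r\le s_0$ and $X\in\supp\psi$. By It\^o's isometry the supremum is then at most
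\[
\Ex[1\wedge(\varsigma/s_0)]\le2\,\Ex[1-e^{-\varsigma/s_0}]\le2\ve\,T_j\big(\sqrt{2/s_0}\big).
\]
We fix $s_0$ large and then $n$. The number $b$ of the lemma is then at most $b':=(1+\eta)b_*+\eta$, \emph{for all} $\ve>0$.

\emph{Step 2: fixing the density.} The $\sP_j$ and $e^{-sH_0}$ preserve positivity. Therefore $\cE_\ve(|u|)\le\cE_\ve(u)$, and $\cE_\ve(u)$ is a convex function of $u^2$ for $u\ge0$; see \cite[Lemmas~3.1 and~3.2]{Sa}. Put $\rho_u=\int u^2dq$. The set
\[
\mathcal C=\{(\rho_u,s):u\ge0,\ \|u\|=1,\ s\ge\cE_\ve(u)\}\subset L^1(\R^{3N})\times[0,\infty)
\]
is thus convex. Its closure contains $(\psi^2,b')$. Otherwise some functional $(\rho,s)\mapsto\int W\rho+\vartheta s$ with $W\in L^\infty$ would be strictly smaller at this point than its infimum on $\mathcal C$. Necessarily $\vartheta\ge0$. As $s\ge0$ on $\mathcal C$, we may increase $\vartheta$ slightly and normalize it to $1$, which contradicts Lemma~\ref{chain}.

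Consequently there are $\ve_l\downarrow0$ and normalized $u_l\ge0$ with $\rho_{u_l}\to\psi^2$ in $L^1$ and $\limsup\cE_{\ve_l}(u_l)\le b'$.

\emph{Step 3: the limit $\ve\to0$.} By the spectral theorem $\cE_\ve$ increases as $\ve$ decreases. For fixed $\ve$ we therefore have $\limsup_l\cE_\ve(u_l)\le b'$, and so
\[
\limsup_l\Big\|u_l-\prod_je^{-\ve\tau_j}u_l\Big\|\le N\sqrt{b'\ve}.
\]
With $Q_R=1_{\supp\psi}\,1_{H_0\le R}$ we also have $\limsup_l\|u_l-Q_Ru_l\|^2\le b'/R$. The operator $\prod_je^{-\ve\tau_j}Q_R$ is Hilbert--Schmidt on $L^2(\R^{3N}\times\R^n)$. Indeed, $1_{H_0\le R}$ has finite rank, and by \eqref{FK} the kernel of the product is dominated by the square integrable convolution kernel of $e^{-\ve h_\sharp(0)}$. Hence $(u_l)$ is precompact.

A limit point $u\ge0$ satisfies $\rho_u=\psi^2$ and $\cE_\ve(u)\le b'$ for every $\ve$. Averaging $u^2$ over $\mathfrak S$ preserves both properties, so we may assume that $u$ is symmetric. Letting $\ve\downarrow0$ gives $\sps{u}{\mathbb H_\sharp(0)u}\le b'$.

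\emph{Step 4: statistics.} As in the fixed-node method, we put $\tilde u=(\Psi/\psi)\otimes u$. This vector is admissible, $\|\tilde u(X)\|=\psi(X)$, and it has the same field energy as $u$. By \eqref{FK},
\[
\sps{\tilde u}{e^{-\ve\tau_j}\tilde u}=\int\Ex[\psi(X)\psi(X')\,\alpha\beta]\,dX,
\]
\[
\alpha=\frac{\Re\sps{\Psi(X)}{\Psi(X')}}{\psi(X)\psi(X')},\qquad\beta=\frac{\sps{u(X)}{e^{i\vp(K)}u(X')}}{\psi(X)\psi(X')}.
\]
Here $\beta$ is real because $u\ge0$. Since $\alpha,\beta\le1$, we have $\alpha\beta\ge\alpha+\beta-1$. Subtracting from $1$, dividing by $\ve$ and letting $\ve\downarrow0$, we find
\[
\sps{\tilde u}{\tau_j\tilde u}\le\sps{u}{\tau_ju}+\sps{\Psi}{T_j(p_j)\Psi}-\sps{\psi}{T_j(p_j)\psi}.
\]
Use $\tilde u$ as a trial vector and let $\eta\downarrow0$.
\end{proof}

It remains to choose the clouds. As in \cite{KM}, we work with a minimizing family and need no ground state of the fiber Hamiltonian.

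\begin{lemma}\label{cloud}
For a single particle, the vectors $\phi_t=e^{-tH(0)}\Omega/\|e^{-tH(0)}\Omega\|$ are clouds. For every $s>0$ we have $(H(0)-\Sigma)^s\phi_t\to0$ as $t\to\infty$. Moreover,
\begin{equation}\label{var}
\|\vp(g)\phi_t\|^2\le\tfrac12\|g\|^2,\qquad g\in\fr .
\end{equation}
\end{lemma}

\begin{proof}
Positivity and $\mathrm O(3)$-invariance are inherited from $\Omega$. Vectors dominated by multiples of $\Omega$ are dense, and the semigroup preserves positivity. So $\Sigma$ belongs to the support of the spectral measure of $\Omega$, which gives the convergence.

By \eqref{FKf} and Trotter's formula, $\phi_t$ lies in the closed convex cone generated by the coherent vectors $\Omega_K=e^{i\vp(K)}\Omega$, $K\in\fr$. Inequality \eqref{var} holds on this cone, since $\sps{\Omega_K}{\Omega_{K'}}>0$ and
\[
\sps{\Omega_K}{\vp(g)^2\Omega_{K'}}=\big(\tfrac12\|g\|^2-\tfrac14\sps{g}{K-K'}^2\big)\sps{\Omega_K}{\Omega_{K'}}.\qedhere
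\]
\end{proof}

\section{The non-relativistic case}\label{s4}

We first identify the screening factor of a single particle.

\begin{lemma}\label{screen}
There are a sequence $t\to\infty$ and a radial function $z$ obeying \eqref{z} such that, for every $g\in\fr$ supported in a shell,
\[
\Re\sps{v_\nu\phi_t}{\vp(g)\phi_t}\to\tfrac12\sps{zG_\nu}{g}.
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_t$. From $[v_\nu,a^\dagger(g)]=2^{-1/2}\sps{G_\nu}{g}-a^\dagger(k_\nu g)$ and \eqref{mean} we get
\[
\Re\sps{v_\nu\phi}{\vp(g)\phi}=\tfrac12\sps{G_\nu}{g}+\sqrt2\,\Re\sps{v_\nu\phi}{a(g)\phi}.
\]
Let $\epsilon\perp k$ be a unit polarization vector, $v_\epsilon=\epsilon\cdot v$, and $R(k)=(H(-k)-\Sigma+|k|)^{-1}\le1/|k|$. The pull-through formula reads
\[
a(k,\epsilon)\phi=-\frac{\vr(|k|)}{\sqrt2\,m}R(k)v_\epsilon\phi+R(k)\,a(k,\epsilon)(H(0)-\Sigma)\phi .
\]
The last term tends to zero in $L^2$ on every shell, because $\Hf^{1/2}(H(0)-\Sigma)\phi_t\to0$ by Lemma~\ref{cloud}. By $\mathrm O(3)$-invariance, $\sps{v_\nu\phi}{R(k)v_\epsilon\phi}=\epsilon_\nu\kappa_t(|k|)$, where $\kappa_t=\sps{v_\epsilon\phi}{R(k)v_\epsilon\phi}\ge0$. For the same reason
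\begin{equation}\label{vel}
\|v_\epsilon\phi\|^2=\tfrac13\sum_\nu\|v_\nu\phi\|^2\le\tfrac{2m}3\Sigma+o(1).
\end{equation}
Thus $\omega\kappa_t$ is bounded, and along a sequence it has a weak-$*$ limit $\omega\kappa_\infty$. The asserted convergence holds with $z=1-2\kappa_\infty/m\le1$. For the lower bound in \eqref{z} it suffices to show, for fixed $k\neq0$, that every limit point $\kappa>0$ of $\kappa_t(|k|)$ satisfies $2\kappa/m\le4\Sigma/(4\Sigma+3|k|)$.

A classical vector potential only inserts a phase into \eqref{FK}. By positivity,
\[
\tfrac1{2m}\big(\pi+2s\,\epsilon\cos(k\cdot x)\big)^2+\Hf\ge\Sigma,\qquad s\in\R .
\]
We test this with $e^{-ix\cdot\Pf}(\phi+e^{-ik\cdot x}\chi+e^{ik\cdot x}\chi')$ times a real cutoff function. Here $\chi'$ is $\chi$ rotated by $180^\circ$ about $\epsilon$. As the cutoff spreads out, the energy density is averaged over a period, and we obtain
\begin{multline*}
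0\le\sps{\phi}{(H(0)-\Sigma)\phi}+2\sps{\chi}{(H(-k)-\Sigma)\chi}\\
+\frac{4s}m\Re\sps{\chi}{v_\epsilon\phi}+\frac{s^2}m\big(1+3\|\chi\|^2\big).
\end{multline*}
Choose $\chi=-sR(k)v_\epsilon\phi/(2\kappa)$. Then
\[
\sps{\chi}{(H(-k)-\Sigma)\chi}=\frac{s^2}{4\kappa^2}\big(\kappa_t-|k|\,\|R(k)v_\epsilon\phi\|^2\big),
\]
and $\kappa_t\le\|v_\epsilon\phi\|\,\|R(k)v_\epsilon\phi\|$. Let $t\to\infty$ with $\kappa_t\to\kappa$, use \eqref{vel}, divide by $s^2$ and let $s\to0$. The result is
\[
0\le\frac1{2\kappa}-\frac{3|k|}{4m\Sigma}-\frac1m,
\]
which is the required bound.
\end{proof}

The functional $\cB_\nr$ sees the particles only through their total current. The next lemma shows that it nevertheless controls each of them. Put $\cT(\Psi)=\sps{|\Psi|}{h_\sharp(0)|\Psi|}$, so that $\cT(\Psi)\le\sps{\Psi}{h_\sharp(0)\Psi}$, and
\[
\mathcal W(\Psi)=\sum_y\int\frac{|\Psi|^2}{1+|y|^2}\,dX .
\]

\begin{lemma}\label{hardy}
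We have $\cB_\nr(\Psi)>0$ for $0\ne\Psi\in L^2$. For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{W}
\mathcal W(\Psi)\le\eta\,\cT(\Psi)+C_\eta\,\cB_\nr(\Psi),\qquad\Psi\in C_0^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix a shell on which no $\vr_j$ vanishes almost everywhere. Let $Z_{j,\nu}(X)\in\fr$ be the restriction of $m_j^{-1}z_jG_{j,\nu}^{x_j}$ to it, and let $M(X)$ be the Gram matrix of these $3N$ vectors.

We claim that $M(X)>0$ when the $x_j$ are distinct. Suppose $\sum\xi_{j,\nu}Z_{j,\nu}(X)=0$. For almost every radius $r$ in the shell,
\[
\sum_jm_j^{-1}z_j(r)\vr_j(r)\,(\epsilon\cdot\xi_j)\,e^{-ik\cdot x_j}=0\qquad\text{for all }|k|=r,\ \epsilon\perp k .
\]
Fix $\epsilon$ parallel to no $x_i-x_j$. On the circle $|k|=r$, $k\perp\epsilon$, the exponentials are linearly independent. To see this, continue the polar angle to $\vartheta+is$ with generic $\vartheta$; as $s\to\infty$ their moduli grow at different rates. Hence $z_j(r)\vr_j(r)\,\epsilon\cdot\xi_j=0$. Varying $\epsilon$ and $r$ gives $\xi=0$.

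Next, $M(X)\ge c_d>0$ on $\mathcal D_d=\{X:|x_i-x_j|\ge d\text{ for }i\ne j\}$. Indeed, the block $M_{ij}$ is a continuous function of $x_i-x_j$ vanishing at infinity. Along a subsequence of any sequence in $\mathcal D_d$, the matrix $M$ therefore converges to a direct sum of Gram matrices of clusters of distinct points.

Let $\xi$ be a $C^1$ vector field on $\R^{3N}$, supported in $\mathcal D_d$ and bounded together with its derivative. Then $f=\sum(M^{-1}\xi)_{j,\nu}Z_{j,\nu}$ is a test field with $\sps{Z_{j,\nu}}{f}=\xi_{j,\nu}$. Transversality gives $\sum_\nu\partial_{j,\nu}Z_{j,\nu}=0$, so $\sum\sps{Z_{j,\nu}}{\partial_{j,\nu}f}=\dv\xi$. Inserting the best multiple of $f$ into \eqref{Bnr}, we find, with $\psi=|\Psi|$,
\begin{equation}\label{div}
\Big(\int\psi^2\dv\xi\Big)^2\le C_d\,\cB_\nr(\Psi)\int\psi^2\big(|\xi|^2+|\nabla\xi|^2\big).
\end{equation}
If $\cB_\nr(\Psi)=0$, then $\psi^2$ is constant on the connected set of configurations of distinct points, and so $\Psi=0$.

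Now let $y=x_j$ or $y=x_j-x_i$. Let $\xi^0$ have the $j$-th component $y/(1+|y|^2)$ and all other components zero. Then $\dv\xi^0\ge(1+|y|^2)^{-1}$. Let $0\le\chi\le1$ be smooth with bounded gradient, equal to $1$ on $\mathcal D_{2d}$ and supported in $\mathcal D_d$. By Hardy's inequality,
\[
\Big|\int\psi^2\dv\big((1-\chi)\xi^0\big)\Big|\le\|\nabla\psi\|\,\|(1-\chi)\psi\|\le Cd\,\cT(\Psi).
\]
Applying \eqref{div} to $\chi\xi^0$ and summing over $y$ gives $\mathcal W\le Cd\,\cT+(C_d'\,\cB_\nr\mathcal W)^{1/2}$. For small $d$ this yields \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: the NR case]
We apply Proposition~\ref{super} with the clouds of Lemma~\ref{screen}. Put $g_\nu=e^{ik\cdot x_j}\partial_{j,\nu}f$. Since the $\vp(g)$, $g\in\fr$, commute,
\[
\pi_{j,\nu}\Phi_j=e^{-i\vp(f)}e^{-ix_j\cdot\Pf}\big(-i\partial_{j,\nu}\psi+\psi\,(v_\nu-\vp(g_\nu))\big)\phi_j .
\]
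The operator $v_\nu-\vp(g_\nu)$ is symmetric, so the squared norm has no cross term:
\[
\sps{\Phi_j}{\tau_j\Phi_j}=\sps{\psi}{T_j(p_j)\psi}+\frac1{2m_j}\sum_\nu\int\psi^2\,\|(v_\nu-\vp(g_\nu))\phi_j\|^2 .
\]
Expand the square and use \eqref{var}, Lemma~\ref{screen} and dominated convergence. The upper limit of $b_*-\sps{\psi}{h_\nr(0)\psi}$ is then at most $\Sigma$ minus the expression under the supremum in \eqref{Bnr}. This proves \eqref{mainineq}. As a supremum of continuous functionals, $\cB_\nr$ is lower semi-continuous. It is positive by Lemma~\ref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bind}: the NR case]
(a) In case (i), apply \eqref{mainineq} to the convergent minimizing sequence and use lower semi-continuity.

In case (ii), let $0\le\vartheta\le1$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Let $\chi_1$ and $\chi_2$ be the cosine and the sine of $\frac\pi2\prod_y\vartheta(|y|/R)$. These functions are symmetric, and $V_-$ tends to zero uniformly on $\supp\chi_2$ as $R\to\infty$. By the IMS formula,
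\begin{equation}\label{IMS}
\sps{\Psi}{h_\sharp(V)\Psi}\ge e_\sharp(V)\|\chi_1\Psi\|^2-o(1),\qquad R\to\infty,
\end{equation}
uniformly in normalized admissible $\Psi$. Since $e_\sharp(V)<0$, we can fix $R$ such that $\|\chi_1\Psi\|^2\ge1/2$ far along a minimizing sequence. On $\supp\chi_1$ some $|y|$ is at most $2R$, so $\mathcal W(\Psi)$ stays away from zero. The relative bound keeps $\cT(\Psi)$ bounded. By \eqref{W}, $\cB_\nr(\Psi)$ stays away from zero, and \eqref{mainineq} gives the claim.

(b) Split each $w_y$ into a part of small norm and a bounded part of compact support. Sobolev's inequality gives
\begin{equation}\label{sob}
\sps{\Psi}{V_-\Psi}\le\tfrac14\cT(\Psi)+C\,\mathcal W(\Psi).
\end{equation}
Suppose that $\sps{\Psi}{h_\sharp(V_\lambda)\Psi}<0$ for some $\lambda\le2$. Then $\cT(\Psi)\le2\sps{\Psi}{V_-\Psi}$, whence
\begin{equation}\label{VW}
\tfrac12\cT(\Psi)\le\sps{\Psi}{V_-\Psi}\le2C\,\mathcal W(\Psi).
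\end{equation}
Taking $\eta=1/(8C)$ in \eqref{W}, we get $\cB_\nr(\Psi)\ge\delta\sps{\Psi}{V_-\Psi}$, with some $\delta\in(0,1]$ independent of $V_+$ and of the statistics. For such $\Psi$, \eqref{mainineq} gives $\EE_\sharp(V_\mu)-\Sigma\le\sps{\Psi}{h_\sharp(V_{\mu+\delta})\Psi}$. Inserting a minimizing sequence for $e_\sharp(V_{\mu+\delta})<0$ proves \eqref{amp}.
\end{proof}

\section{The semi-relativistic case}\label{s5}

Here the gain is already present for $f=0$. For one particle, a gain of the form \eqref{Bsr} was found in \cite[Section~5]{KM} by another argument.

\begin{proof}[Proof of Theorem~\ref{main}: the SR case]
Take $f=0$ and $\phi_j=\phi=\phi_t$ in Proposition~\ref{super}. We have $T_j(p)=\int_0^\infty(1-e^{-sp^2/2})\,\ell(ds)$ with $\ell(ds)=(2\pi s^3)^{-1/2}e^{-m_j^2s/2}ds$. By \eqref{FK},
\[
\sps{\Phi_j}{e^{-s\pi_j^2/2}\Phi_j}=\Ex[\alpha(B_s)\beta_s],
\]
where
\[
\alpha(x)=\int\psi(X)\psi(X+x^j)\,dX,\quad\beta_s=\sps{\phi}{\phi'},\quad\phi'=e^{i\vp(K_s^0)}e^{-iB_s\cdot\Pf}\phi .
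\]
Both factors lie in $[0,1]$. The identity $1-\alpha\beta=(1-\alpha)+(1-\beta)-(1-\alpha)(1-\beta)$ and \eqref{FKf} give
\[
\sps{\Phi_j}{\tau_j\Phi_j}=\sps{\psi}{T_j(p_j)\psi}+\sps{\phi}{T_j(v)\phi}-\int\Ex\big[(1-\alpha(B_s))(1-\beta_s)\big]\ell(ds).
\]
We bound $1-\beta_s$ from below, uniformly for large $t$. Put $q=q(G_{j,1})$ and $\theta_s=\sps{G_{j,1}}{K_s^0}$. By \eqref{mean}, $\sps{\phi}{q\phi}=0$ and $\sps{\phi'}{q\phi'}=-\theta_s$. Since $\sps{\phi}{\Hf\phi}\le\Sigma_j+1$, we have $\|q\phi\|\le C$ and $\|q\phi'\|\le C+|\theta_s|$. Hence $|\theta_s|\le\|\phi-\phi'\|(2C+|\theta_s|)$, that is,
\[
1-\beta_s=\tfrac12\|\phi-\phi'\|^2\ge\frac{\theta_s^2}{2(2C+|\theta_s|)^2}=:\gamma_s .
\]
By It\^o's isometry, $\Ex\theta_s^2>0$. So the measure $\lambda(dx)=\int_1^2\Ex[\gamma_s;B_s\in dx]\,\ell(ds)$ is finite, non-zero and absolutely continuous. It depends only on $(m_j,\vr_j)$. The function $\int(1-\cos p\cdot x)\,\lambda(dx)$ is continuous and positive for $p\ne0$. It is at least a positive multiple of $p^2$ near zero, and it tends to $\lambda(\R^3)$ at infinity. It is therefore bounded below by $c_jS(p)$ for some $c_j>0$, and
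\[
\int\Ex\big[(1-\alpha(B_s))(1-\beta_s)\big]\ell(ds)\ge\int(1-\alpha)\,d\lambda\ge c_j\sps{\psi}{S(p_j)\psi}.
\]
Letting $t\to\infty$ proves \eqref{mainineq}. Continuity and positivity of $\cB_\sr$ are evident.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bind}: the SR case]
Since $1/S(p)=1+p^{-2}$, Hardy's inequality gives $(1+|y|^2)^{-1}\le5S(p_j)$ for $y=x_j$ and $y=x_j-x_i$. Thus \eqref{W} holds for $\cB_\sr$, even with $\eta=0$, so that no bound on $\cT$ is needed in (a). The localization error in \eqref{IMS} is at most $C\int(1\wedge sR^{-2})\,s^{-3/2}ds=O(1/R)$. Finally, $1/T_j(p)\le C(|p|^{-2}+|p|^{-1})$, and the Sobolev inequalities give $w(y)\le C(\|w\|_{3/2}+\|w\|_3)T_j(p_j)$. This yields \eqref{sob}. The rest of the NR proof is unchanged.
\end{proof}

\appendix
\section{Weak coupling and the Zeeman term}

\subsection{A second order lower bound}

Let $\sharp=\nr$ and replace $\vr_j$ by $\ee\vr_j$. In this appendix $G_j$ and $A_j$ are formed with $\vr_j$, and $\int dk$ includes the sum over two polarizations $\epsilon$. The part of the Hamiltonian linear in $\ee$ is $\ee(D+D^*)$, where
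\[
D^*=2^{-1/2}\int J(k)\,a^\dagger(k)\,dk,\qquad J(k)=\sum_j\frac{\vr_j}{m_j}e^{-ik\cdot x_j}\Big(\epsilon\cdot p_j-\frac i2\sigma_j\cdot(k\times\epsilon)\Big).
\]
The terms with $\sigma_j$ are omitted if there is no Zeeman term. The following bound is of a familiar kind; compare \cite{HS} for $N=1$.

\begin{lemma}\label{second}
Let $V=V^0+\ee^2V^1$, where $V^0$ and $V^1\ge0$ are infinitesimally form bounded. Suppose that the lowest point $e_0$ of the spectrum of $h=h_\nr(V^0)$ is a simple isolated eigenvalue, and that its normalized eigenvector satisfies $J(k)\Psi\perp\Psi$. Put $R(k)=(h-e_0+|k|)^{-1}$. Then, with or without the Zeeman term, the lowest energy is at least
\[
e_\nr(V)+\ee^2\Big(\sum_j\frac{\|G_j\|^2}{4m_j}-\frac12\int\sps{J\Psi}{R(k)J\Psi}\,dk\Big)-O(|\ee|^3).
\]
\end{lemma}

\begin{proof}
Let $Y=h-e_0+\Hf$. It suffices to consider normalized $u$ with energy at most $e_0+C\ee^2$. The terms of order $\ee^2$ in the Hamiltonian are non-negative, and $|\sps{u_1}{Du_2}|\le C\|(Y+1)^{1/2}u_1\|\,\|\Hf^{1/2}u_2\|$. Hence $\|Y^{1/2}u\|=O(\ee)$.

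Let $\Psi\otimes\chi$ be the projection of $u$ onto $\Psi\otimes\operatorname{Ran}1_{\Hf\le1}$. Then $u-\Psi\otimes\chi$ is $O(\ee)$ in the form norm, and $\|\Hf^{1/2}\chi\|=O(\ee)$. The terms of order $\ee^2$ therefore contribute
\[
\ee^2\sps{\Psi}{V^1\Psi}+\ee^2\sum_j\|G_j\|^2/4m_j+O(\ee^3).
\]
Put $u'=2^{-1/2}\int R(k)J\Psi\otimes a^\dagger(k)\chi\,dk$. Then $Yu'=D^*(\Psi\otimes\chi)+u''$, where $u''$ is $u'$ with $\Hf\chi$ in place of $\chi$. The vector $u''$ is $O(\ee)$ and orthogonal to $\Psi\otimes\cF$. Thus $\sps{Yu'}{u}=\sps{u}{Du}+O(\ee^2)$. Normal ordering gives $\sps{u'}{Yu'}=\frac12\int\sps{J\Psi}{R(k)J\Psi}dk+O(\ee)$. The claim follows from $\|Y^{1/2}(u+\ee u')\|^2\ge0$ and $e_\nr(V)\le e_0+\ee^2\sps{\Psi}{V^1\Psi}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bethe}]
By lower semi-continuity, \eqref{mainineq} extends to the ground state. Let $f$ be a compactly supported test field and $\chi=\psi f$. Integration by parts and the eigenvalue equation turn the expression under the supremum in \eqref{Bnr} into
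\[
-\sps{\mathcal J}{\chi}-\tfrac12\sps{\chi}{(h_\nr(V)-e_\nr(V)+\omega)\chi}.
\]
Since $1/\psi$ is locally Lipschitz, these $\chi$ are dense in the form domain in $L^2(\R^{3N},\fr)$. Taking the supremum proves the inequality.

As $\ee\to0$, we have $\Sigma_j\le\ee^2\|G_j\|^2/4m_j$, and $z_j\to1$ by \eqref{z}. So the right hand side equals $\frac{\ee^2}2\int\sps{J\Psi}{R(k)J\Psi}dk+o(\ee^2)$. The integral is positive by the proof of Lemma~\ref{hardy} with $z_j=1$. Since $\psi$ is real, $J\Psi\perp\Psi$, and Lemma~\ref{second} bounds the left hand side from above by the same expression.
\end{proof}

\subsection{Proof of Theorem~\ref{zee}}

(a) We use two estimates of K\"onenberg and Matte \cite[(4.11) and (5.5)]{KM}. Let $\psi$ and $\psi'$ be real and normalized in the form domain of $h=h_\sharp(V_\mu)$, $0\le\mu\le1$. Then $\Sigma^\sigma+\sps{\psi}{h\psi}-\EE^\sigma_\sharp(V_\mu)$ is at least
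\[
\frac{c\,|\sps{\psi}{\nabla\psi'}|^2}{\sps{\psi'}{h\psi'}+C}\quad(\sharp=\nr),\qquad\qquad c\,\sps{\psi}{S(p)\psi}\quad(\sharp=\sr).
\]
The constants depend only on $\vr_1$ and $V_-$, and the denominator is positive.

Let $\delta\le1$ and $e_\sharp(V_{\mu+\delta})<0$. As $V_-$ is relatively form compact, $h_\sharp(V_{\mu+\delta})$ has a ground state $\psi\ge0$, and it satisfies \eqref{VW}. We claim that both expressions above can be made $\ge c'\mathcal W(\psi)$. In the SR case this was seen in Section~\ref{s5}. In the NR case let $\xi=x/(1+x^2)$, choose $\nu$ with $\int\psi^2\partial_\nu\xi_\nu\ge\mathcal W/3$, and let $\psi'$ be proportional to $\xi_\nu\psi$. Then $\sps{\psi}{\partial_\nu(\xi_\nu\psi)}\ge\mathcal W/6$ and $\|\xi_\nu\psi\|^2\le\mathcal W$. By the eigenvalue equation,
\[
\sps{\xi_\nu\psi}{h\,\xi_\nu\psi}\le\tfrac12\|\psi\nabla\xi_\nu\|^2+\sps{\psi}{V_-\psi}\le C'\mathcal W .
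\]
This proves the claim. By \eqref{VW}, the gain is at least $\delta\sps{\psi}{V_-\psi}$ if $\delta$ is small, independently of $V_+$. This gives \eqref{amp}.

\smallskip
In (b) and (c) we need the self-energy $\Sigma^\sigma=2\Sigma_1^\sigma$ in the NR model. Test the fiber Hamiltonian at momentum zero with the vacuum plus its first order, one-photon correction. Uniformly in $m\ge1$ this gives
\begin{equation}\label{self}
\begin{split}
m\Sigma^\sigma&\le\ee^2\int\vr^2\Big(\frac12-\frac{k^2/4}{m|k|+k^2/2}\Big)dk+O(\ee^4/m^2)\\
&=\frac{\ee^2}2\int\vr^2\,\frac{2m}{2m+|k|}\,dk+O(\ee^4/m^2).
\end{split}
\end{equation}
Below, $J=\vr J_0$ and $D$ are formed with unit masses, and $h=\frac12(p_1^2+p_2^2)+V^0$.

\smallskip
(b) Let $\Psi$ be the spin singlet times isotropic Gaussians in $(x_1+x_2)/2$ and in $r=x_1-x_2$. Denote the conjugate momenta by $P$ and $p$. Up to a phase,
\[
J_0\Psi=\cos\big(\tfrac{k\cdot r}2\big)\,\epsilon\cdot P\,\Psi-\sin\big(\tfrac{k\cdot r}2\big)\big(2i\,\epsilon\cdot p+\sigma_1\cdot(k\times\epsilon)\big)\Psi .
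\]
Let the first Gaussian spread out and the second shrink. Then $\|J_0\Psi\|^2\le C(1+k^2)$, and $\|J_0\Psi\|^2$ tends to $\|(k\cdot r)(\epsilon\cdot p)\Psi\|^2=k^2/4$. So we can fix $\Psi$ with
\[
\gamma:=\frac12\int\frac{\vr^2}{|k|}\Big(\frac{k^2}2-\|J_0\Psi\|^2\Big)dk>0 .
\]
This $\Psi$ is the ground state for a harmonic potential $V_{\rm osc}\ge0$. Put $V^0=\min(V_{\rm osc},L)$. As $L\to\infty$, the simple isolated ground state of $h$ converges to $\Psi$ in $H^1$. We fix $L$ such that $\gamma>0$ holds for this ground state, which we again call $\Psi$. Let $e_0$ be its energy.

In the NR model, $m$ times the Hamiltonian is $\cK+V^0+m\Hf$, with $\cK=\frac12\sum_j(\sigma_j\cdot\pi_j)^2$. Completing the square gives
\[
(1-|\ee|)m\Hf+\ee(D+D^*)\ge-\frac{\ee^2}{2(1-|\ee|)m}\int\frac{J^*J}{|k|}\,dk .
\]
Normal ordering gives, for small $|\ee|$,
\[
|\ee|m\Hf+\frac{\ee^2}2\sum_jA_j(x_j)^2\ge\frac{\ee^2}2\int\vr^2dk-C|\ee|^3/m .
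\]
The form $\int J^*J|k|^{-1}dk$ is bounded relative to $h$, so first order perturbation theory applies to it. Together with \eqref{self} and $\frac{2m}{2m+|k|}\le1-\frac{|k|}{2m}+\frac{k^2}{4m^2}$ we obtain
\begin{equation}\label{heavy}
m\big(\EE^\sigma_\nr(V)-\Sigma^\sigma\big)-e_0\ge\gamma\,\frac{\ee^2}m-C\,\frac{|\ee|^3}m-\frac C{m^2}.
\end{equation}
Since $e_0=m\,e_\nr(V)$, this proves \eqref{dec} for small $|\ee|$ and $m\ge m_0(\ee)$.

In the SR model, $\Sigma^\sigma$ and $e_\sr(V)$ do not exceed their NR values. The operators $\sigma_j\cdot\pi_j$ commute, and $m$ times the SR kinetic energy is at least $\cK'=\cK/(1+\cK/m^2)$. Let $R=(\cK+V^0+m\Hf+1)^{-1}$, and define $R'$ with $\cK'$ in place of $\cK$. With $Q=\cK-\cK'=m^{-2}\cK\cK'$ we have
\[
R'-R=RQR+RQR'QR .
\]
Since $Q\le m^{-2}\cK^2$ and $\cK'R'\cK'\le m^2$, it follows that $\|R'-R\|\le2m^{-2}\|\cK R\|^2$. The operator $\cK-\frac12\sum p_j^2$ is $O(\ee)$ relative to $\sum p_j^2+\Hf+1$. So for small $|\ee|$ the norm $\|\cK R\|$ is bounded uniformly in $m\ge1$. Hence $m\EE_\sr^\sigma(V)\ge m\EE_\nr^\sigma(V)-Cm^{-2}$, and \eqref{heavy} gives \eqref{dec} again.

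\smallskip
(c) Apply Lemma~\ref{second} with the nuclear attraction as $V^0$. Then $\Psi$ is the singlet times $\psi\otimes\psi$, where $\psi$ is the hydrogenic ground state, and $J_0\Psi\perp\Psi$. Put $\Delta(k)=1-\sps{J_0\Psi}{(h-e_0)^{-1}J_0\Psi}$. The lemma and \eqref{self} give
\begin{equation}\label{he}
\EE_\nr^\sigma(V)-\Sigma^\sigma-e_\nr(V)\ge\frac{\ee^2}2\int\vr^2\Big(\Delta(k)-\frac2{2+|k|}\Big)dk-O(|\ee|^3).
\end{equation}
The function $\Delta$ depends only on $k/\zeta$. We estimate it for $\zeta=1$; the estimate expresses the diamagnetism of a closed shell.

The spin part of $J_0\Psi$ and its two orbital parts lie in mutually orthogonal invariant subspaces of $h$ in $L^2(\R^6,\C^4)$. By the ground state representation, the orbital parts together contribute
\[
1-\inf_F\int\psi^2\,|\epsilon e^{-ik\cdot x}-\nabla F|^2
\]
to $1-\Delta$. The field $b=(k\times\epsilon)\times x/|k|$ satisfies $\dv(\psi^2b)=0$, $\int\psi^2|b|^2=2$ and $\epsilon\cdot b=k\cdot x/|k|$. Moreover, $\hat\rho(|k|):=\int\psi^2e^{-ik\cdot x}=(1+k^2/4)^{-2}$. Pairing with $b$ shows that the infimum is at least
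\[
\tfrac12\hat\rho'(|k|)^2=\tfrac12k^2(1+k^2/4)^{-6}\ge\tfrac12k^2-\tfrac34k^4 .
\]
The spin part has squared norm $\frac12k^2(1-\hat\rho^2)\le\frac12k^4$, and the spectral gap is $3/8$. Hence $\Delta\ge\frac12k^2-\frac{25}{12}k^4\ge\frac14k^2$ for $|k|\le1/3$.

For general $\zeta$ and $\Lambda\le\zeta/3$, the integral in \eqref{he} is thus at least a positive multiple of
\[
\int_0^\Lambda t\Big(\frac{t^2}{4\zeta^2}-\frac2{2+t}\Big)dt>\frac{\Lambda^4}{16\zeta^2}-2\Lambda\ge0 .
\]
This proves \eqref{dec} for small $|\ee|>0$.\qed

\end{document}
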